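\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,bm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\bn}{{\bf n}}
\newcommand{\bp}{{\bf p}}
\newcommand{\bx}{{\bf x}}
\newcommand{\bX}{{\bf X}}
\newcommand{\pf}{\noindent{\em Proof.} }
\newcommand{\epf}{\hfill$\square$\medskip}

\title{Local de Broglie--Bohm guidance does not save first quantization -- unless the spin is 1/2}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{abstract}
A free relativistic particle of any mass and any spin $s\neq 1/2$ has no de Broglie--Bohm theory with finite mean speed that is local in the wave function, gives plane waves their group velocity, and reproduces the quantum position probabilities even roughly. The guidance law may be nonlinear, noncovariant, superluminal and of any differential order, and the initial distribution is arbitrary. We prove that a change of the state with arbitrarily small norm drives the particle out of its wave packet. If the norm is weighted by the power $\alpha\geq0$ of the energy, a stable local law exists precisely for $\alpha\geq|s-1/2|$.
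\end{abstract}
\vspace*{0.5cm}

\noindent
Nikoli\'c has argued \cite{nik} that wave functions of a fixed number of relativistic particles with integer spin have no ordinary probabilistic interpretation, and that among the popular interpretations of quantum mechanics only that of de Broglie and Bohm (dBB) survives this fact. On this view, dBB is exempt because it postulates a law of motion instead of a probability density, and leaves the probabilities to be computed from the trajectories. The argument does not examine whether probabilities so computed can be right.

In this Letter we prove that a law of motion meets an obstruction of its own. We treat all masses, all spins and all guidance laws that are local in the wave function. Unless the spin is $1/2$, any such law with finite mean speed misplaces the particle on a macroscopic scale, whatever distribution of initial positions is chosen (Theorems 1 and 2). We also determine exactly how much control of high momenta is needed to remove the instability responsible for this (Theorem 3).

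We first fix what is meant by a wave function, by a quantum position probability and by a trajectory theory. Put $\hbar=c=1$, $x=(t,\bx)$, $E=\sqrt{m^2+\bp^2}$ and $p\cdot x=Et-\bp\cdot\bx$. A state $\psi$ of a particle with mass $m\geq0$ and spin $s$ is an amplitude $a(\bp)$ with values in the spin space ${\rm Sym}^{2s}\mathbb{C}^2$. For $m=0$ the amplitude is restricted to the helicities that the particle has, which are $s$, $-s$ or both. Define
\begin{equation}\label{norm}
\|\psi\|_\alpha^2=\int\frac{d^3p}{E}\,(1+E)^{2\alpha}|a(\bp)|^2 ,\qquad \alpha\geq0 .
\end{equation}
The Hilbert norm is $\|\psi\|=\|\psi\|_0$. We use only states for which all these norms are finite.

Let $P_\pm=E\pm\bm{\sigma}\cdot\bp$. The covariant wave functions of the state are
\begin{equation}\label{fields}
\begin{split}
\psi_{AB}(x)&=\int\frac{d^3p}{E}\,e^{-ip\cdot x}\,u_{AB}(\bp)\,a(\bp),\\
u_{AB}(\bp)&=\Big[(P_+^{1/2})^{\otimes 2A}\otimes(P_-^{1/2})^{\otimes 2B}\Big]C_{AB}.
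\end{split}
\end{equation}
Here $C_{AB}$ is the Clebsch--Gordan embedding of the spin space in ${\rm Sym}^{2A}\mathbb{C}^2\otimes{\rm Sym}^{2B}\mathbb{C}^2$. It exists when $|A-B|\leq s\leq A+B$ and $A+B-s$ is an integer. For $m=0$ we require in addition that $A-B$ be a helicity of the particle. Every covariant free field of the particle, and every derivative of such a field, has components that are linear combinations of those of the $\psi_{AB}$ \cite[Secs.~5.7, 5.9]{wein}. For the photon these are the field strengths and their derivatives.

We call $\gamma=A+B$ the {\em degree} of $\psi_{AB}$, so that $\gamma=s,s+1,\ldots$ Collect the wave functions of degree $\gamma$ into $J_\gamma\psi(x)$, with values in the direct sum $W_\gamma$ of their value spaces, and collect their matrices into $u_\gamma(\bp)$. Fix any finite degree $k$. The {\em jet} of $\psi$ at $x$ is
\begin{equation}
J\psi(x)=\big(J_\gamma\psi(x)\big)_{\gamma\leq k}\in W=\bigoplus_{\gamma\leq k}W_\gamma .
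\end{equation}
For $s=0$, $\phi=J_0\psi$ is the Klein--Gordon wave function, and the jet is equivalent to $\phi$ and its derivatives up to order $k$. We call $\psi$ {\em nodeless} if $\phi$ vanishes nowhere.

A {\em position observable} is any normalized positive-operator-valued measure $F$ on $\mathbb{R}^3$ that is covariant under spatial translations. The Newton--Wigner observable \cite{nw} and Kraus's observable for photons \cite{kraus} are examples. The quantum probability of finding the particle in $\Delta$ at time $t$ is $q_\psi(\Delta,t)=\langle\psi,e^{iEt}F(\Delta)e^{-iEt}\psi\rangle$. We need only two standard properties. The first is
\begin{equation}\label{lip}
|q_\psi(\Delta,t)-q_{\psi'}(\Delta,t)|\leq2\|\psi-\psi'\|
\end{equation}
for normalized states. The second is the time-of-flight rule: as $t\to\infty$, the distribution of $\bx/t$ tends weakly to that of $\bp/E$. Indeed, by covariance, $\hat F({\bf k})=\int e^{i{\bf k}\cdot\bx}F(d\bx)$ obeys
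\[
e^{iEt}\hat F({\bf k}/t)e^{-iEt}=\hat F({\bf k}/t)\,e^{it[E(\bp+{\bf k}/t)-E(\bp)]} .
\]
The contraction $\hat F({\bf k}/t)$ tends to 1 weakly, and hence strongly. The right-hand side therefore tends strongly to $e^{i{\bf k}\cdot\bp/E}$, so the characteristic functions converge.

A {\em trajectory theory} assigns to every normalized state a probability measure $\Pr_\psi$ on locally absolutely continuous paths $\bX(t)$, $t\geq0$, in one fixed Lorentz frame. The dependence of $\Pr_\psi$ on $\psi$ is restricted only by the following two assumptions.
\begin{enumerate}
\item The mean speed is finite: there is a constant $V>0$ such that the expected length of the path between times $0$ and $T$ is at most $VT$, for all $\psi$ and $T$.
\item There are a unit vector $\bn$, a number $0<\beta<1$ and a nonempty open set ${\cal N}\subset W$, invariant under multiplication by nonzero complex numbers, such that almost surely and for almost all $t$
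\begin{equation}\label{guide}
J\psi(t,\bX(t))\in{\cal N}\quad\Longrightarrow\quad\bn\cdot\dot\bX(t)\geq\beta .
\end{equation}
\end{enumerate}
The constant $V$ may exceed the speed of light. The motion may be stochastic or depend on further hidden variables, and no guidance law is prescribed where the jet lies outside ${\cal N}$.

The main examples are the {\em local laws}
\begin{equation}\label{law}
\dot\bX={\bf v}\big(J\psi(t,\bX)\big),\qquad {\bf v}(zw)={\bf v}(w)\quad(0\neq z\in\mathbb{C}).
\end{equation}
Such a law satisfies assumption 2 as soon as ${\bf v}$ is continuous and nonzero at a single jet. We say that it obeys {\em de Broglie's relation} if, at the jet of every nonzero plane wave with $E>0$, it is continuous and equal to $\bp/E$. In that case assumption 2 holds for every direction $\bn$.

Let us now place the existing results and proposals in this setting. The classical obstructions, due to Fierz and Pauli \cite{fierz,pauli} and to Weinberg and Witten \cite{ww}, concern Lorentz covariant currents that are bilinear in the wave function. They do not exclude a dBB theory, which may use a preferred frame and a distribution that is neither bilinear nor local. Nor do they exclude position probabilities as such. For the massive scalar particle there are positive, covariant, causal currents that are nonlocal in $\phi$ \cite{ggp}, and these have been developed into a complete theory of localization \cite{cas,drm,cdm}. The negative claim of \cite{nik} thus needs a locality assumption.

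For spin $1/2$, Bohm's law based on the Dirac current \cite{bohm} is local and causal, and it has the right statistics. For spin 0, the theory advocated in \cite{nik,nik2} uses de Broglie's current
\begin{equation}\label{kg}
j^\mu=i(\phi^*\partial^\mu\phi-\phi\,\partial^\mu\phi^*),
\end{equation}
whose integral curves can become spacelike and turn backwards in time.

Several local laws have been designed to avoid this behaviour. One family follows the flow of energy in a fixed frame \cite{hol,ghose,str}. It is known to carry an energy density rather than a number density \cite{hol,seb}. Another follows an eigenvector of the energy--momentum tensor \cite{hdn}, by a prescription that Tumulka showed to be undefined on an open set of jets \cite{tum}. For photons, Tumulka has stressed that a current is known only for plane waves \cite{tum2}. These objections are the closest earlier results known to us, and they concern particular laws. The laws just mentioned satisfy assumption 2, and what follows applies to them and to every other local law of finite mean speed that one might put in their place.

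The argument rests on the fact that the jet can be prescribed almost everywhere at almost no cost in norm. This is modelled on Alberti's Lusin-type theorem for gradients \cite{alb}; see \cite{dmg} for fields subject to a differential constraint. Here we must in addition stay within the positive-frequency solutions, keep the norm small, and give the exceptional set a shape that a trajectory cannot exploit. For a unit vector $\bn$ put
\[
\theta_\bn(x)=t-\bn\cdot\bx .
\]
A {\em screen} $S$ is a finite union of null slabs $\{c_i\leq\theta_{\bn_i}\leq c_i+d_i\}$. We call the $\bn_i$ its {\em directions} and $|S|=\sum_id_i$ its {\em width}.

\begin{lemma}
Let $0\leq\alpha<|s-1/2|$. Let $K$ be a compact subset of spacetime and $\Omega$ a nonempty open set of directions. Let $G:K\to W$ be continuous, with $G_0=0$ if $s=0$. For every $\epsilon>0$ there are a state $\eta$ and a screen $S$ with directions in $\Omega$ such that
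\begin{equation}\label{lusin}
\|\eta\|_\alpha<\epsilon,\qquad |S|<\epsilon,\qquad |J\eta-G|<\epsilon\ \text{ on }K\setminus S .
\end{equation}
\end{lemma}

\pf We use on $W$ the largest of the norms of the components in the $W_\gamma$. All screens below have directions in $\Omega$.

Consider first the high-momentum form of (\ref{fields}). Let $\Pi_\pm(\bn)=(1\pm\bm\sigma\cdot\bn)/2$. If $\bp=\lambda\bn+{\bf r}$ with ${\bf r}$ bounded and $\lambda\to\infty$, then $P_\pm/2\lambda\to\Pi_\pm(\bn)$. Hence, uniformly in ${\bf r}$,
\begin{equation}\label{symbol}
\lambda^{-\gamma}u_\gamma(\lambda\bn+{\bf r})\to\ell_\gamma(\bn),
\end{equation}
where $\ell_\gamma$ is continuous and has the blocks $2^\gamma[\Pi_+^{\otimes2A}\otimes\Pi_-^{\otimes2B}]C_{AB}$.

We claim that the vectors $\ell_\gamma(\bn)b$, with $\bn\in\Omega$ and $b$ in the spin space, span $W_\gamma$. The bracket is the projector onto the line through
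\[
e_{AB}(\bn)=(1,z)^{\otimes2A}\otimes(-\bar z,1)^{\otimes2B},
\]
where $z$ is the stereographic coordinate of $\bn$. Up to constants, the components of $e_{AB}$ are the monomials $z^i\bar z^j$ with $i\leq2A$ and $j\leq2B$. These are linearly independent on every open set, so the $e_{AB}(\bn)$ with $\bn\in\Omega$ span the value space of $\psi_{AB}$. No $e_{AB}(\bn)$ is orthogonal to the range of $C_{AB}$, since otherwise, by rotation invariance, all of them would be. Now $e_{AB}(\bn)$ has helicity $A-B$ along $\bn$, and different blocks of the same degree have different values of $A-B$. For $b\neq0$ of helicity $A-B$, the vector $\ell_\gamma(\bn)b$ is therefore a nonzero multiple of $e_{AB}(\bn)$ in the block $(A,B)$ and vanishes in the others. This proves the claim.

Next, let $0<\delta<1$. By Runge's theorem, $1/z$ is a uniform limit of polynomials on any proper closed arc of the unit circle. Multiplying by $z$, we get a polynomial $f(z)=\sum_{j=1}^Mf_jz^j$ without constant term such that $|f(e^{i\vartheta})-1|<\delta$ for $\delta\leq|\vartheta|\leq\pi$. Positive frequencies thus imitate the frequency zero, as in a superoscillation \cite{berry}. For $\lambda\geq1$, $\bn\in\Omega$ and either sign, it follows that
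\begin{equation}\label{runge}
|f(e^{\pm i\lambda\theta_\bn})-1|<\delta\quad\text{on $K$ outside a screen of width at most }D\delta ,
\end{equation}
where $D$ depends only on $K$. Indeed, the slabs $|\lambda\theta_\bn-2\pi l|\leq\delta$, $l\in\mathbb{Z}$, have width $2\delta/\lambda$, and at most a constant times $\lambda$ of them meet $K$.

Fix a degree $\gamma>\alpha+1/2$. By the hypothesis on $\alpha$, every degree has this property except $\gamma=0$ for $s=0$. Call a continuous function $g:K\to W_\gamma$ {\em attainable} if for every $\epsilon>0$ there are $\eta$ and $S$ with
\begin{equation}\label{att}
\begin{gathered}
\|\eta\|_\alpha<\epsilon,\qquad|S|<\epsilon,\qquad|J_\gamma\eta-g|<\epsilon\ \text{ on }K\setminus S,\\
|J_{\gamma'}\eta|<\epsilon\ \text{ on all of $K$ for }\gamma'<\gamma .
\end{gathered}
\end{equation}
By adding states and joining screens, one sees that the attainable functions form a linear space. One also sees that $g$ is attainable if it can be approximated arbitrarily well by attainable functions outside arbitrarily narrow screens. We show in three steps that every $g$ is attainable.

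First let
\begin{equation}\label{mode}
g(x)=e^{-iQ\cdot x}\ell_\gamma(\bn)b,\qquad\bn\in\Omega,
\end{equation}
with a real four-vector $Q$ that satisfies $Q^0=\bn\cdot{\bf Q}$. Choose a smooth $h\geq0$ with integral 1, supported so close to ${\bf Q}$ that $\hat h({\bf y})=\int d^3r\,h({\bf r})e^{i{\bf r}\cdot{\bf y}}$ obeys $|\hat h(\bx-\bn t)-e^{-iQ\cdot x}|<\delta$ on $K$. Let $\eta_\lambda$ have the amplitude
\begin{equation}\label{packet}
a_\lambda(\bp)=E\sum_{j=1}^Mf_j\,(j\lambda)^{-\gamma}\,h(\bp-j\lambda\bn)\,b .
\end{equation}
For $m=0$ we project $b$ onto the allowed helicities at each $\bp$, which changes none of the $u_{AB}(\bp)b$. On the support of the $j$th term, $\bp=j\lambda\bn+{\bf r}$ and $E=j\lambda+\bn\cdot{\bf r}+O(1/\lambda)$. Keep $f$ and $h$ fixed and let $\lambda\to\infty$. From (\ref{norm}), (\ref{fields}) and (\ref{symbol}) we obtain, uniformly on $K$,
\begin{equation}\label{wkb}
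\begin{gathered}
J_\gamma\eta_\lambda=f(e^{-i\lambda\theta_\bn})\,\hat h(\bx-\bn t)\,\ell_\gamma(\bn)b+o(1),\\
J_{\gamma'}\eta_\lambda=O(\lambda^{\gamma'-\gamma}),\qquad
\|\eta_\lambda\|_\alpha=O(\lambda^{\alpha+1/2-\gamma}).
\end{gathered}
\end{equation}
Taking $\delta$ small and then $\lambda$ large, and using (\ref{runge}), we get (\ref{att}).

Second, let $Q$ in (\ref{mode}) be any other real four-vector. Put $\omega(\bn')=Q^0-\bn'\cdot{\bf Q}$, let $\varsigma=\pm1$ be the sign of $\omega(\bn)$, and set $Q_j=Q-\varsigma j\lambda\,(1,\bn)$ for $j=1,\ldots,M$. Then
\[
Q_j^0-\bn'\cdot{\bf Q}_j=\omega(\bn')-\varsigma j\lambda(1-\bn\cdot\bn').
\]
Fix a short arc in $\Omega$ that starts at $\bn$. This expression has the sign $\varsigma$ at $\bn'=\bn$ and, for large $\lambda$, the opposite sign at the other end. It therefore vanishes at some point $\bn_j$ of the arc. Since $j\lambda(1-\bn\cdot\bn_j)=|\omega(\bn_j)|$ is bounded, $\bn_j\to\bn$ as $\lambda\to\infty$. By the first step, the function
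\begin{equation}
\sum_{j=1}^Mf_j\,e^{-iQ_j\cdot x}\ell_\gamma(\bn_j)b
=f(e^{i\varsigma\lambda\theta_\bn})\,g(x)+o(1)
\end{equation}
is attainable for every large $\lambda$. By (\ref{runge}), with $\delta$ small, so is $g$.

Third, the functions $e^{-iQ\cdot x}$ span a uniformly dense subspace of $C(K)$, and the $\ell_\gamma(\bn)b$ span $W_\gamma$. Hence every continuous $g$ is attainable.

It remains to combine the degrees. Let $\gamma_1<\dots<\gamma_r$ be those degrees up to $k$ that exceed $\alpha+1/2$. Choose $\eta_1,\ldots,\eta_r$ and $S_1,\ldots,S_r$ in this order, applying (\ref{att}) in degree $\gamma_i$, with tolerance $\epsilon/r$, to
\[
g=G_{\gamma_i}-\sum_{l<i}J_{\gamma_i}\eta_l .
\]
Each $\eta_i$ changes the components of lower degree by less than $\epsilon/r$ on $K$. Thus $\eta=\sum_i\eta_i$ and $S=\bigcup_iS_i$ satisfy (\ref{lusin}). \epf

Inside the screen we have no control of the jet, and a particle could spend all its time there. The next lemma shows that this does not help it to stay with a slow packet. A particle that remains in a thin null slab must advance with the slab at the speed of light.

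\begin{lemma}
Suppose that the directions of $S$ satisfy $|\bn_i-\bn|\leq\kappa$. Let $Y(\tau)$, $0\leq\tau\leq T$, be an absolutely continuous curve in spacetime whose spatial projection has length at most $L$. Then
\begin{equation}\label{path}
\theta_\bn(Y(T))-\theta_\bn(Y(0))\leq|S|+\kappa L+\int_{Y(\tau)\notin S}\max\Big\{0,\frac{d\theta_\bn(Y)}{d\tau}\Big\}\,d\tau .
\end{equation}
\end{lemma}

\pf Take the first parameter value at which the curve is in $S$, and choose a slab that contains this point. Mark the interval from there to the last visit of the curve to that slab. Discard the slab, and repeat with the rest of the curve and the remaining slabs. This gives at most one marked interval for each slab. The intervals have disjoint interiors, and outside them the curve avoids $S$.

Over the interval belonging to slab $i$, the net change of $\theta_{\bn_i}$ is at most $d_i$. The net change of $\theta_\bn-\theta_{\bn_i}=(\bn_i-\bn)\cdot\bx$ is at most $\kappa$ times the length of that part of the spatial path. The marked intervals therefore contribute at most $|S|+\kappa L$, and the others at most the integral. \epf

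We can now prove that the trajectories are unstable.

\begin{theorem}
Let $0\leq\alpha<|s-1/2|$, and let a trajectory theory satisfy assumptions 1 and 2. Let $\psi_0$ be any normalized state, nodeless if $s=0$. For all $R,T,\epsilon>0$ there is a normalized state $\psi$ with $\|\psi-\psi_0\|_\alpha<\epsilon$ and
\begin{equation}\label{drag}
{\Pr}_\psi\Big(|\bX(0)|\leq R\ \text{ and }\ \bn\cdot\big(\bX(T)-\bX(0)\big)<\beta T-\epsilon\Big)\leq\epsilon .
\end{equation}
\end{theorem}

\pf Put $L=VT/\epsilon$ and $K=[0,T]\times\{|\bx|\leq R+L\}$. Let $\Omega$ consist of the directions at distance less than $\kappa=\epsilon/2L$ from $\bn$. Choose $w\in{\cal N}$, and for $s\geq1$ put $Z(x)=w$. For $s=0$ we can choose $w$ with $w_0=1$, because ${\cal N}$ is open and invariant under scaling, and we put $Z(x)=J_0\psi_0(x)\,w$. In both cases $Z(K)$ is a compact subset of ${\cal N}$.

Apply Lemma 1 to $G=Z-J\psi_0$. With a small enough tolerance, the state $\psi=(\psi_0+\eta)/\|\psi_0+\eta\|$ satisfies $\|\psi-\psi_0\|_\alpha<\epsilon$, and
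\begin{equation}\label{inN}
J\psi\in{\cal N}\quad\text{on }K\setminus S,\qquad|S|<\epsilon/2 .
\end{equation}

By assumption 1 and Markov's inequality, the length of the path up to time $T$ exceeds $L$ with probability at most $\epsilon$. Any other path with $|\bX(0)|\leq R$ stays in $K$. By (\ref{guide}) and (\ref{inN}), it almost surely obeys $d\theta_\bn/dt=1-\bn\cdot\dot\bX\leq1-\beta$ outside $S$. Lemma 2 then gives
\[
T-\bn\cdot\big(\bX(T)-\bX(0)\big)\leq\epsilon+(1-\beta)T ,
\]
which proves (\ref{drag}). \epf

The quantum probabilities are hardly affected by so small a change of the state. The resulting conflict is as large as a conflict between probabilities can be.

\begin{theorem}
Let $s\neq1/2$, and let a trajectory theory satisfy assumptions 1 and 2. For every position observable and every $0<\epsilon<1$ there are a normalized state $\psi$, a time $T$, a ball $\Delta_0$ and a half-space $\Delta_T$ such that
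\begin{equation}\label{fail}
\begin{gathered}
q_\psi(\Delta_0,0)>1-\epsilon,\qquad q_\psi(\Delta_T,T)>1-\epsilon,\\
{\Pr}_\psi\big(\bX(0)\in\Delta_0\ \text{and}\ \bX(T)\in\Delta_T\big)\leq\epsilon .
\end{gathered}
\end{equation}
\end{theorem}

\pf Choose $\psi_0$ such that $\bn\cdot\bp/E<\beta/2$ with probability greater than $1-\epsilon/2$. For $m>0$ take a packet at rest with a small spread of momenta, and for $m=0$ a packet moving along $-\bn$.

For $s=0$ the packet must be nodeless. Kaiser's coherent states \cite{kai} serve this purpose. The amplitude $a=e^{-\zeta E}$, $\zeta>0$, has the wave function
\[
\phi(x)=4\pi m\,\frac{K_1(mz)}{z},\qquad z=\sqrt{(\zeta+it)^2+\bx^2},
\]
which becomes $4\pi/z^2$ for $m=0$. The radicand never lies in $(-\infty,0]$, so ${\rm Re}\,z>0$, and the Bessel function $K_1$ has no zeros there \cite[Sec.~15.7]{wat}. For $m>0$ we take $\zeta$ large. For $m=0$ we boost this state strongly along $-\bn$, which creates no nodes.

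Now choose $R$ such that $\Delta_0=\{|\bx|\leq R\}$ has $q_{\psi_0}(\Delta_0,0)>1-\epsilon/2$. By the time-of-flight rule, we can choose $T$ with $\beta T/2\geq R+1$ such that $\Delta_T=\{\bn\cdot\bx<\beta T/2\}$ has $q_{\psi_0}(\Delta_T,T)>1-\epsilon/2$. Apply Theorem 1 with $\alpha=0$ and tolerance $\epsilon/4$. The first line of (\ref{fail}) follows from (\ref{lip}). The second follows from (\ref{drag}), because a path from $\Delta_0$ to $\Delta_T$ advances along $\bn$ by less than $\beta T/2+R\leq\beta T-1$. \epf

Whatever the initial distribution, the two probabilities that the trajectory theory assigns to $\Delta_0$ and $\Delta_T$ add up to at most $1+\epsilon$, while their quantum values add up to more than $2-2\epsilon$. If the initial distribution is the quantum one, the theory gives probability at most $2\epsilon$ to an event whose quantum probability exceeds $1-\epsilon$. For $m>0$ this happens in states arbitrarily close to a nonrelativistic packet at rest.

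The exponent in Theorem 1 is the best possible. Call a trajectory theory {\em $\alpha$-stable} if, for every $t$, the distribution of $\bX(t)$ is a weakly continuous function of the normalized state in the norm $\|\cdot\|_\alpha$. By (\ref{lip}), a theory that agrees with some position observable is $0$-stable.

\begin{theorem}
Let $m\geq0$ and $\alpha\geq0$. An $\alpha$-stable trajectory theory with finite mean speed and with a local law obeying de Broglie's relation exists if and only if
\begin{equation}\label{sharp}
\alpha\geq|s-1/2| .
\end{equation}
A theory with finite mean speed and such a law can reproduce the probabilities of a position observable if and only if $s=1/2$.
\end{theorem}

\pf Suppose that such a theory is $\alpha$-stable with $\alpha<|s-1/2|$. Fix $T>0$, a direction $\bn$ and a normalized state $\psi_0$, nodeless if $s=0$. Let $\mu_t$ be the distribution of $\bX(t)$ in $\psi_0$. Theorem 1 with $R=j$ and $\epsilon=1/j$ gives states $\psi_j\to\psi_0$. Their initial distributions converge weakly, so ${\Pr}_{\psi_j}(|\bX(0)|>j)\to0$. The function $\arctan$ is bounded, Lipschitz and strictly increasing. In the limit $j\to\infty$, (\ref{drag}) therefore yields
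\[
\int\arctan(\bn\cdot\bx)\,d\mu_T\geq\int\arctan(\bn\cdot\bx+\beta T)\,d\mu_0>\int\arctan(\bn\cdot\bx)\,d\mu_0 .
\]
The same argument for $-\bn$ gives the opposite strict inequality between the outer terms. This contradiction proves that (\ref{sharp}) is necessary.

For sufficiency we use known currents. For $s=0$ take the energy flow \cite{hol,str},
\begin{equation}\label{cur0}
\rho=|\partial_t\phi|^2+|\nabla\phi|^2+m^2|\phi|^2,\qquad{\bf j}=-2\,{\rm Re}(\partial_t\phi^*\,\nabla\phi).
\end{equation}
For $s\geq1/2$ take the Bargmann--Wigner wave function \cite{bw},
\[
\Psi(x)=\int\frac{d^3p}{E}\,e^{-ip\cdot x}\,U^{\otimes2s}a(\bp),\qquad
U=\begin{pmatrix}P_+^{1/2}\\ P_-^{1/2}\end{pmatrix}.
\]
It is a linear function of $J_s\psi$, and it satisfies the Dirac equation in its first index. Let $\bm\Sigma={\rm diag}(\bm\sigma,-\bm\sigma)$ act on that index, and put
\begin{equation}\label{curs}
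\rho=\Psi^\dagger\Psi,\qquad{\bf j}=\Psi^\dagger\bm\Sigma\Psi .
\end{equation}

Both currents are smooth and conserved, and they satisfy $|{\bf j}|\leq\rho$. On plane waves both have $\rho>0$ and ${\bf j}/\rho=\bp/E$. For (\ref{curs}) this follows from $U^\dagger U=2E$ and $U^\dagger\bm\Sigma U=2\bp$. So ${\bf v}={\bf j}/\rho$, set to zero where $\rho=0$, is a local law that obeys de Broglie's relation and has $V=1$. By Plancherel's theorem,
\begin{equation}\label{weight}
\int d^3x\,\rho={\rm const}\int\frac{d^3p}{E}\,E^{|2s-1|}\,|a(\bp)|^2 .
\end{equation}
For a $C^1$ conserved current with $|{\bf j}|\leq\rho$ and $\int\rho=1$, the trajectory from $\rho$-almost every initial point exists for all times, and the flow transports $\rho$ \cite[Corollary 1]{tt}. We thus get a deterministic theory with position density $\rho/\!\int\rho$.

In both cases $\rho$ is the squared modulus of a vector-valued function that is linear in $\psi$. By (\ref{weight}), its $L^2$ norm is at most a constant times $\|\psi\|_{|s-1/2|}$. Hence $\rho/\!\int\rho$ is continuous in $L^1$, and the theory is $\alpha$-stable whenever (\ref{sharp}) holds.

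Finally, for $s=1/2$ the integral (\ref{weight}) is a multiple of $\|\psi\|^2$, so $\rho$ defines a position observable, which the trajectories reproduce. For $s\neq1/2$, Theorem 2 applies. \epf

For $s\neq1/2$ there are thus three ways to keep particle trajectories. The first is to give up the quantum probabilities, as the energy-flow theories do. By (\ref{weight}), the flows (\ref{cur0}) and (\ref{curs}) weight each momentum with an extra factor $E^{|2s-1|}$. Theorem 3 shows that no local law of the kind considered there is stable in a norm with a smaller power. The second is to guide even a single particle nonlocally, using the currents of \cite{ggp,cas} or those obtained by removing the extra factor in momentum space \cite{good,seb,mor}. By Theorem 2, such theories must violate assumption 2. However many derivatives of the wave function resemble those of a plane wave at the position of the particle, they do not fix its velocity even approximately.

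The third way is to give up assumption 1, and this is the way taken in \cite{nik}. Our lemmas also apply to that theory, since Lemma 2 allows curves that turn backwards in time. Let $s=0$ and $k=1$, let $\psi_0$ be nodeless, and fix $\bn$, $R$, $L$ and $\epsilon$. For the current (\ref{kg}), the set of jets with
\[
j^0>0,\qquad j^0-\bn\cdot{\bf j}<\frac{\epsilon}{2L}\,j^0
\]
is open and invariant under scaling, and it contains fast plane waves along $\bn$. Use it as ${\cal N}$ in (\ref{inN}), with $K=[-L,L]\times\{|\bx|\leq R+L\}$ and a screen for which $|S|+\kappa L\leq\epsilon/2$. We obtain states arbitrarily close to $\psi_0$ with the following property. Along any integral curve of $j^\mu$ that starts at $t=0$ in $|\bx|\leq R$ and has Euclidean length at most $L$, the integral in (\ref{path}) is at most $\epsilon/2$, and so
\begin{equation}
\bn\cdot\Delta\bx\geq\Delta t-\epsilon .
\end{equation}
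A world line can therefore stay with a packet at rest for a time $T\gg R$ only if it is longer than $L$, and $L$ can be prescribed independently of $T$. Moreover, by Theorem 2 no modification of these curves into paths of finite mean speed can have the quantum statistics, if it retains de Broglie's velocity near even one moving plane wave.

The choice ${\cal N}=\{j^0<0\}$ also sharpens the observation from which \cite{nik} starts. Arbitrarily close to every nodeless state there are positive-frequency states whose Klein--Gordon density is negative on all of a given compact region of spacetime, apart from a subset of arbitrarily small volume.

Passing to $N$ bosons does not remove the obstruction. Suppose that the configuration almost surely avoids the zeros of the wave function at almost all times, and that the first particle satisfies assumption 1. Suppose also that $\bn\cdot\dot\bX_1\geq\beta$ whenever the jet in the first argument, evaluated at the actual configuration, has the form $w\otimes w'$. Here $w\in{\cal N}$, and $w'\neq0$ carries the spin indices of the other particles. In the symmetric states $\psi^{\otimes N}$, the first particle then defines a one-particle trajectory theory satisfying both assumptions, and its quantum distribution is $q_\psi$. Theorem 2 thus holds for every $N$.

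The results have definite limits. The perturbations contain very high momenta with very small probability, and we have not estimated how high these must be. For $s\geq3/2$ they can also be given arbitrarily small mean energy, since $\alpha=1/2$ is then allowed. Nothing is claimed against effective descriptions with a momentum cutoff, or against dBB theories of fields. Laws that use a nonlocal gauge potential, or a rest frame computed from the entire wave function \cite{kt}, are not of the form (\ref{law}). They are covered only if they satisfy assumption 2.

In summary, replacing a probability postulate by a local law of motion does not make first quantization valid for all states. If the particle has one position at each time and a finite mean speed, then local dBB guidance is compatible with the quantum position probabilities for spin $1/2$ and for no other spin.

\end{document}
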